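# Exact Branching Ratios and the Breakdown of Dynamical Matching in a Stretched Caldera Hamiltonian System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Our aim is to determine, with proofs, what becomes of dynamical matching when a Caldera potential energy surface (PES) is stretched. Numerical studies at energy $E=29$ place its breakdown at the stretching parameter $\lambda\approx0.778$ and report more trapping as $\lambda$ decreases. We show that the branching ratios have an exact limit as $\lambda\to0$, the same at every energy above the upper saddles. Half of the flux entering from an upper channel leaves through the diagonally opposite lower channel, and half leaves through the other upper channel. The fraction that recrosses the center tends to zero. These limits follow from an explicit asymptotic formula for the origin and fate of trajectories. We also prove that every entering trajectory is matched when $\lambda$ is close to $1$ and $E\le29$. At these energies a critical stretching parameter therefore exists strictly between $0$ and $1$.

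**Keywords:** Chemical reaction dynamics; Caldera potential; Dynamical matching; Branching ratios; Adiabatic invariants; Separatrix crossing.

## 1. Introduction

A Caldera PES consists of a shallow central well and four channels, each guarded by an index-1 saddle. It models organic reactions in which the two upper channels carry reactants and the two lower channels carry products. Although the surface has a mirror symmetry, trajectories from an upper channel tend to select the diagonally opposite lower channel. This effect is called dynamical matching [Carpenter, 1985; Collins et al., 2014].

Stretching the surface by a factor $1/\lambda$ eventually destroys the effect. Katsanikas & Wiggins [2019] estimated the critical value as $\lambda=0.72$ by sampling dividing surfaces. Katsanikas, García-Garrido & Wiggins [2020] used Lagrangian descriptors to obtain $\lambda=0.778$ at $E=29$. They traced the breakdown to heteroclinic connections with periodic orbits of the central region, and argued that trapping increases as $\lambda$ decreases. Hillebrand et al. [2023] computed origin-fate maps and branching ratios below the critical value, and found a fractal cascade of lobes that makes the ratios fluctuate with $\lambda$.

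All of this work is numerical. To our knowledge, neither matching nor its breakdown has been proved for this model, and no branching ratio in the broken regime is known exactly. We obtain the following results.

1. For $\lambda$ near $1$ and energies up to $29$, every trajectory entering from an upper channel is matched (Theorem 1).
2. As $\lambda\to0$, the origin and fate of trajectories are given by the signs of two explicit cosines, outside a set of vanishing area (Theorem 2).
3. In this limit the matched fraction tends to $1/2$, the fraction leaving through the other upper channel tends to $1/2$, and the fraction that recrosses the center tends to $0$ (Theorem 2).

For small $\lambda$, a trajectory crosses a separatrix of the transverse motion twice, once on each side of the Caldera. The closest earlier analysis is that of successive separatrix crossings by Cary & Skodje [1988, 1989], applied to heavy-light-heavy reactions by Skodje [1991]. They found that successive crossings are correlated, so a capture probability for one crossing does not determine a branching ratio. We control the correlation with the phase formula of Neishtadt & Okunev [2022]. The Caldera wells are unequal, but a classical identity for quartic potentials makes their areas grow at the same rate.

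Section 2 describes the model. Section 3 develops the adiabatic tools and states the results we quote. Section 4 contains the two theorems and their consequences, and Section 5 gives the conclusions.

## 2. The Hamiltonian Model

Put $q=\lambda x$, with $0<\lambda\le1$. The Hamiltonian is

$$H=\tfrac12(p_x^2+p_y^2)+V(q,y),\qquad V=5(q^2+y^2)+3y+\tfrac3{10}\,(q^4-6q^2y^2+y^4).\tag{1}$$

These are the parameters $c_1=5$, $c_2=3$, $c_3=-3/10$ of the papers above. Critical points with $q\ne0$ satisfy $q^2=3y^2-25/3$ and $9.6y^3-40y-3=0$. Exactly one has $q,y>0$. It is the upper saddle, with energy $E_u\approx27.0123$. We fix an energy $E>E_u$.

Let $r^2=q^2+y^2$. Choose $L$ so that, for $r\ge L$, we have $10r^2-9r>4E$, and $V>E$ on the coordinate axes. For $E\le29$ we can take $L=3.9$. The allowed region with $r\ge L$ then lies in the four open quadrants, and its four parts are the *channels*. A trajectory *leaves through* a channel if $r\to\infty$ in that channel, which forces $|q|\to\infty$.

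**Lemma 1.** *If $q^2+\lambda^2y^2>L^2$ and $xp_x+yp_y>0$ at some time, the trajectory stays in its present channel and leaves through it.*

*Proof.* For $R=(x^2+y^2)/2$, the equations of motion give
$$\ddot R=3(p_x^2+p_y^2)-4E+10r^2+9y .$$
This has a positive lower bound for $r\ge L$. Since $r^2\ge2\lambda^2R$, both hypotheses persist and $R\to\infty$. ∎

A trajectory *enters from* a channel if it leaves through that channel in backward time and meets the line $x=0$. It is *direct* if it meets $x=0$ exactly once. A trajectory entering from an upper channel is *matched* if it is direct and leaves through the diagonally opposite channel.

By symmetry we consider only entry from the left. Each entering trajectory is represented by its first point on the section
$$\Sigma=\{x=0,\ p_x>0,\ H=E\}.$$
The *flux* of a set of trajectories is the area $\int dy\,dp_y$ of these points, and branching ratios are ratios of fluxes. We will also use the reversing symmetry

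$$(x,y,p_x,p_y,t)\mapsto(-x,y,p_x,-p_y,-t).\tag{2}$$

## 3. Adiabatic Invariants and Separatrix Crossing

Write $p=p_y$ and $F(y,p;q)=p^2/2+V(q,y)$. We first freeze $q\ge0$. Let $y_f=(5/4)^{1/3}$ and $q_f^2=25/9+y_f^2<4$.

For $q<q_f$, the function $V(q,\cdot)$ has a single critical point. A second one appears at $y_f$ when $q=q_f$. For $q>q_f$ there are two minima $y_-<0<y_+$ and a barrier $y_b\in(0,y_+)$. We set $h_+=V(q,y_+)$ and $h_b=V(q,y_b)$. The separatrix $F=h_b$ is a figure eight, whose upper and lower loops have areas $S_+(q)$ and $S_-(q)$. Throughout,
$$\nu=\sqrt{15}.$$

**Lemma 2.** *Let $q>q_f$ and $h_+\le h\le h_b$. The lower oval of $\{F=h\}$ encloses exactly $2\pi\nu$ more area than the upper oval. Moreover $S_+'=S_-'>0$, and $S_+$ increases from $0$ to $\infty$.*

*Proof.* We use the classical residue argument. Let $y_1<\dots<y_4$ be the roots of $V=h$. Let $w(y)=\prod_j(y-y_j)^{1/2}$, with cuts along $[y_1,y_2]$ and $[y_3,y_4]$ and with $w\sim y^2$ at infinity. Then $w=y^2+\text{const}+5/y+O(y^{-2})$.

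On the upper edges of the two cuts, $w$ equals $-i|w|$ and $i|w|$ respectively. Contracting a large circle onto the cuts gives
$$\int_{y_1}^{y_2}|w|\,dy-\int_{y_3}^{y_4}|w|\,dy=5\pi .$$
The areas are $2\sqrt{0.6}$ times these integrals, so they differ by $2\pi\sqrt{15}$. The cases $h=h_+$ and $h=h_b$ follow by continuity.

Differentiating the area of the upper loop gives $S_+'=3.6\,q\oint(y^2-y_b^2)\,dt$. This is positive because $y>y_b>0$ on that loop. The loop shrinks to a point as $q\downarrow q_f$ and grows without bound as $q\to\infty$. ∎

Let $2\pi\mathcal J(h,q)$ be the total area of $\{F\le h\}$, and let $h(J,q)$ be the inverse of $\mathcal J$ in its first argument. Since $\mathcal J(E,q)\to\infty$ as $q\to\infty$, we can define

$$J_E=\min_{q\ge0}\mathcal J(E,q).\tag{3}$$

Thus $h(J,q)<E$ for all $q$ if and only if $J<J_E$.

**Lemma 3.** *$J_E>\nu$ for every $E>E_u$.*

*Proof.* Suppose first that $q>q_f$. Lemma 2 gives $\mathcal J(h_+(q),q)=\nu$. We have $h_+\to-\infty$ as $q\to\infty$, and $h_+'(q_f)=q_f(20-2.4q_f^2)>0$. So the maximum of $h_+$ is attained at a critical point of $V$ with $q,y>0$. Hence $h_+\le E_u<E$ and $\mathcal J(E,q)>\nu$.

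Now let $s=q^2\le4$. Choose $m\in(0,5/6)$ with
$$6s=56/3+12m+2m^2-5/m .$$
This is possible because the right side increases from $-\infty$ to a value above $24$. Put $\rho^2=1+6m$, $n^2=5/m-\rho^2>0$ and $D=\rho^2-m^2$. Comparing coefficients gives
$$h-V=0.3\,\big(\rho^2-(y+m)^2\big)\big((y-m)^2+n^2\big),\qquad h=5s+0.3s^2+0.3D\,(5/m-D).$$

Jensen's inequality, with the semicircle weight given by the first factor, yields
$$\mathcal J(h,q)\ge\tfrac12\sqrt{0.6}\,\rho^2\sqrt{4m^2+n^2}.$$
This is at least $\nu=5\sqrt{0.6}$, because
$$\rho^4(4m^2+n^2)-100=n^2\big[(1-4m)^2+8m^2(2-3m)\big]\ge0 .$$
The last inequality is clear for $m\le2/3$. For $2/3\le m\le5/6$ it follows from $(1-4m)^2\ge25/9\ge8m^2(3m-2)$.

It remains to bound $h$. From $D^2\ge1+12m+24m^2$ and $5s+0.3s^2\le6.2s$ we get $h\le14.3+4.4s-1.5m-6.6m^2$. From $5/m\ge12-7.2m$ we get $6s\le20/3+19.2m+2m^2$. Therefore
$$h\le19.2+12.6m-5.1m^2<26.2<E,$$
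and again $\mathcal J(E,q)>\nu$. ∎

While $p_x>0$ we can use $x$ as time. The motion of $(y,p)$ is then generated by
$$K(y,p,q)=-\sqrt{2(E-F)},\qquad q=\lambda x,$$
which is a slowly varying Hamiltonian with one degree of freedom.

On frozen orbits that do not lie inside a separatrix loop we use action-angle variables $(J,\theta)$, with $\theta=0$ at the upper turning point. The frequency is
$$\omega(J,q)=\Omega/P,\qquad \Omega=\partial_Jh,\qquad P=\sqrt{2(E-h(J,q))}.$$
An orbit of action $J>\nu$ reaches the separatrix at the point $q_*(J)$ defined by $S_+(q_*)=\pi(J-\nu)$. The phase it accumulates on the way is $\Phi(J)/\lambda$, where

$$\Phi(J)=\int_0^{q_*(J)}\omega(J,q)\,dq.\tag{4}$$

**Lemma 4.** *The function $\Phi$ is real analytic and nonconstant on $(\nu,J_E)$.*

*Proof.* The maximum of $h(J,\cdot)$ on $[0,q_*(J)]$ is continuous, increasing and unbounded in $J$. It reaches $E$ at some $J_1\ge J_E$. We show that $\Phi$ is analytic on $(\nu,J_1)$ and that $\Phi'\to\infty$ as $J\uparrow J_1$.

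*Analyticity.* Put $\eta=h-h_b(q)$. Just outside the separatrix, the action has the classical form
$$\mathcal J=\alpha(\eta,q)+\beta(\eta,q)\,\zeta,\qquad \zeta=\eta\ln\eta,$$
with $\alpha,\beta$ analytic at $\eta=0$ and $\beta<0$. (It follows from the analytic Morse lemma at $y_b$.) By Lemma 2, $\alpha_q(0,q)>0$. So the equation $\alpha+\beta\zeta=J$ has a solution $q=Q(J,\eta,\zeta)$ that is analytic in all three arguments.

At constant $J$ we have $\Omega\,dq=-d\eta/(\alpha_q+\beta_q\zeta)$. The part of (4) with $\eta\le\delta$ is therefore
$$\int_0^\delta\frac{d\eta}{(\alpha_q+\beta_q\zeta)\sqrt{2(E-h_b(q)-\eta)}},\qquad q=Q(J,\eta,\eta\ln\eta).$$
For small $\delta$, the integrand is holomorphic and uniformly bounded for $J$ in a complex neighborhood of any given point of $(\nu,J_1)$. The rest of (4) is a regular integral with an analytic endpoint. Hence $\Phi$ is analytic.

*Growth of the derivative.* We have $\partial_J\omega=\partial_J\Omega/P+\Omega^2/P^3$. Near the separatrix, $\partial_J\Omega=-\mathcal J_{\eta\eta}/\mathcal J_\eta^3>0$. Away from it, $\partial_J\Omega$ is bounded and $\Omega$ is bounded away from zero. Thus, uniformly for $J$ near $J_1$,
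$$\partial_J\omega\ge\Omega^2/(2P^3)-C .$$
Since $q_*$ is increasing and $\omega>0$, Fatou's lemma applied to difference quotients gives
$$\Phi'(J)\ge\int_0^{q_*(J)}\big(\Omega^2/(2P^3)-C\big)\,dq .$$

At $J=J_1$, the function $P^2$ vanishes at some $q_0\in[0,q_*]$. It is Lipschitz in $q$, because $\partial_qh$ is the orbit average of $V_q$. So $P^2\le C|q-q_0|$. The expansion of $\mathcal J$ also gives $\Omega\ge c/(1+|\ln(q_*-q)|)$ with $c>0$. Hence $\int\Omega^2P^{-3}dq$ diverges at $J_1$, and Fatou's lemma gives $\Phi'\to\infty$. ∎

Besides standard averaging away from separatrices, we quote the following result. Part (a) is the pseudo-phase formula of Neishtadt & Okunev [2022], specialized to slowly varying Hamiltonians. Part (b) is from Neishtadt [2017]; see also [Neishtadt, 2023, Sec. 3].

**Theorem A.** *Let $K(y,p,q)$ be analytic, with $q=\lambda x$. Suppose that, on an interval of $q$, the frozen system has a nondegenerate saddle $C$ with two loops whose areas satisfy $\Theta_\pm=S_\pm'>0$. Measure the angle $\varphi$ of the outer orbits from a ray through $C$ that bisects the separatrices, chosen so that the $+$ loop is followed first.*

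*Fix an initial point outside the loops at $q=q_1$ whose averaged solution reaches the separatrix within the interval. Evaluate $\Theta_\pm$ there and put $\Theta=\Theta_++\Theta_-$. Let $\lambda\Theta\xi$ be the value of $K-K(C)$ at the last passage through the ray before the separatrix is crossed. Then the following hold as $\lambda\to0$.*

*(a) We have $0\le\xi\le1+o(1)$ and*
$$\xi\equiv\frac1{2\pi}\Big[\varphi(q_1)+\frac1\lambda\int_{q_1}^{\hat q}(\omega+\lambda\omega_1)\,dq\Big]+\frac{\Theta_--\Theta_+}{4\Theta}+o(1)\pmod1 .$$
*The integral is taken along the solution of the second-order averaged system, whose angle equation is $d\varphi/dx=\omega+\lambda\omega_1$. This solution starts from the initial value of $K$ corrected by the first-order averaging transformation, and it reaches the separatrix at $\hat q$.*

*(b) The trajectory is captured in the $+$ loop if $0<\xi<\Theta_+/\Theta$ and in the $-$ loop if $\Theta_+/\Theta<\xi<1$, provided $\xi$ stays a fixed distance from the endpoints. Outside a set of initial data of measure $o(1)$, it then follows the averaged motion in that loop with error $o(1)$.*

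## 4. Analytical Results

We treat weak stretching first and strong stretching second, and then compare the results with the numerical picture.

### 4.1. The existence of dynamical matching

**Theorem 1.** *For each $E\in(E_u,29]$ there is a $\lambda_1<1$ such that, for $\lambda_1<\lambda\le1$, every trajectory entering from an upper channel is matched.*

*Proof.* Put $u=(y-q)/\sqrt2$, $v=(y+q)/\sqrt2$ and $k=3/\sqrt2$. Then
$$V=V_0(u)+Av^2+kv-0.3v^4,\qquad V_0=5u^2+ku-0.3u^4,\qquad A=5+1.8u^2 .$$
Let $u_0\in(2.98,2.99)$ be the maximum point of $V_0$. We have $V_0(u_0)\ge V_0(2.99)>27.065$.

Since $\sqrt2\,u_0>L=3.9$, a trajectory entering from the upper left must meet the segment $u=u_0$, $|v|\le u_0$ before it meets $x=0$. At its first meeting $\dot u\le0$. We follow all such states, first for $\lambda=1$. Define
$$e=\dot v^2/2+Av^2+kv-0.3v^4 .$$
Then

$$\dot u^2/2=E-V_0(u)-e,\qquad \dot e=v^2\dot A,\qquad \ddot u=-V_0'(u)-3.6uv^2.\tag{5}$$

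**(1) The inward leg, $u\ge0$.** The last equation has the form $\ddot u=c(t)(u-u_0)-3.6uv^2$ with $c>0$. By comparison $u\le u_0$, and hence $\ddot u\le0$. The trajectory cannot remain at $u_0$, since $v\equiv0$ is not a solution. So $u$ decreases to $0$ in finite time.

During this time $e$ does not increase, so $e\le E-27.065\le1.935$. Initially $A-0.3v^2>18$, which gives $|v|<1$. This persists, because $|v|=1$ would require $e>2.5$.

For $|v|\le1$ we have $\dot v^2/2\le e+0.24$. On $0\le u\le1$ it follows that $|\dot v|<2.09$, while (5) gives $|\dot u|>6.36$. Therefore

$$|dv/du|<0.33\qquad(0\le u\le1).\tag{6}$$

**(2) The outward leg, $\sigma=-u\ge0$.** Let $a=0.87$. As long as $|v|\le a$, (5) gives
$$\dot u^2/2\ge G(\sigma):=27.065+k\sigma-6.36242\,\sigma^2+0.3\sigma^4 .$$
Writing $d=\sigma-\sqrt{10}$ and using $(\sigma^2-10)^2\ge10d^2$, we find
$$G\ge0.149-0.171|d|+2.63d^2>0.14 .$$
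Also $G\ge24$ on $[0,0.9]$. So $\sigma$ keeps increasing while $|v|\le a$.

Put $e_a(A)=Aa^2-ka-0.3a^4$. If $|v|=a$, then $e\ge e_a(A)$. If $|v|<a$, then $e-e_a(A)$ decreases as $A$ grows. Hence the pair of inequalities

$$|v|<a,\qquad e<e_a(A),\tag{7}$$

once true, holds for the rest of the leg. We distinguish two cases.

*Case 1: $|v|<0.8$ for all $\sigma\in[0,0.9]$.* At $\sigma=0.9$ we have $A=6.458$ and
$$e\le1.935+0.64\cdot1.458<2.869<e_a(6.458),$$
so (7) holds there.

*Case 2: $|v|\ge0.8$ for the first time at some $\sigma_1\in[0,0.9]$.* For $\sigma<\sigma_1$, whenever $|v|\ge0.5$,
$$\dot v^2/2\le1.935+(A-5)(0.64-v^2)-(5v^2-k|v|-0.3v^4)<2.334 .$$
With $G\ge24$ this gives $|dv/d\sigma|<0.312$. Hence $|v|\ge0.519$ at $u=0$. By (5) and (6), on the inward leg $e$ has decreased by at least
$$\int_0^13.6\,u\,(0.519-0.33u)^2\,du>0.171 .$$
So at $u=0$ we have $e<1.764<e_a(5)$. Together with $|v|<1$, this forces $|v|<a$, and (7) holds from $u=0$ on.

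In both cases $|v|<a$ on the whole outward leg.

**(3) The exit.** The trajectory reaches $u=-4$ in the lower right quadrant. There $|\dot u|>4.5$ and $|\dot v|<7$, so $u\dot u+v\dot v>0$ and Lemma 1 applies.

At any zero of $x$ we have $u=v$, so $|u|<1$. The bounds above then give $\dot u<-6$ and $|\dot v|<3$, so $\dot x>0$. There is therefore exactly one zero, and it is transversal.

The initial states form a compact set. A single transversal crossing, followed by the hypotheses of Lemma 1, is an open condition on the initial state and on $\lambda$. The conclusion therefore extends to $\lambda$ near $1$. ∎

### 4.2. The branching ratios of the strongly stretched Caldera

We use the action-angle variables $(J,\theta)$ of the frozen system at $q=0$ as coordinates on $\Sigma$.

**Theorem 2.** *Fix any $E>E_u$ and let $\lambda\to0$. Up to a set of area $o(1)$, the trajectories entering from the left fill the disk $J<J_E$ of $\Sigma$, are direct, and behave as follows.*

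- *If $J<\nu$, they come from the lower left and leave through the lower right.*
- *If $\nu<J<J_E$, they come from the upper left when $\cos(\theta-\Phi(J)/\lambda)>0$, and from the lower left otherwise. They leave through the upper right when $\cos(\theta+\Phi(J)/\lambda)>0$, and through the lower right otherwise.*

*With $B=\frac\pi2(J_E-\nu)>0$, the fluxes converge to these values:*

| Origin | Exit upper right | Exit lower right | All other behavior |
|---|---|---|---|
| Upper left | $B$ | $B$ | $0$ |
| Lower left | $B$ | $B+2\pi\nu$ | $0$ |

*In particular, the matched fraction of the flux from an upper channel tends to $1/2$.*

*Proof.* **(1) The approach to the separatrix.** Fix $J_0\in(\nu,J_E)$ and $q_1\in(q_f,q_*(J_0))$, and consider actions in a small closed interval around $J_0$. In the variables $(K,\theta)$ the equations are
$$dK/dx=\lambda f,\qquad d\theta/dx=\omega+\lambda g,$$
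where $f=\partial K/\partial q$ and $g=\partial\theta/\partial q$ at fixed $(y,p)$. The map $p\mapsto-p$ sends $\theta$ to $-\theta$, so $f$ is even in $\theta$ and $g$ is odd.

The averaging transformation is $K=\hat K+\lambda U+O(\lambda^2)$, $\theta=\hat\theta+\lambda W$. Here $U$ and $W$ have zero mean and satisfy
$$\omega U_\theta=f-\langle f\rangle,\qquad \omega W_\theta=g-\langle g\rangle+\omega_KU .$$
Thus $U$ is odd and $W$ is even. The second-order terms of the averaged equations are $\langle f_KU+f_\theta W\rangle$ and $\langle g\rangle$, and both vanish by parity. So the second-order averaged system is simply $dJ/dx=0$, $d\theta/dx=\omega$.

Since $V$ is even in $q$, we have $f=0$ and $U=0$ at $q=0$. Let $\hat J$ be the action corresponding to $K-\lambda U$ at $q=q_1$. For a trajectory starting at $(J,\theta)\in\Sigma$, the standard estimates away from separatrices give, uniformly,

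$$\hat J=J+O(\lambda^2),\qquad \theta(q_1)=\theta+\frac1\lambda\int_0^{q_1}\omega(J,q)\,dq+O(\lambda).\tag{8}$$

**(2) The choice of well.** Apply Theorem A with the ray $y=y_b$, $p>0$. Its angle is $\varphi=\theta+\gamma(K,q)$, where $\gamma$ is the phase needed to go from the ray to the upper turning point. Near the separatrix, the period is dominated by two passages past the saddle, and $\gamma$ includes half of one of them. Hence $\gamma\to\pi/2$.

This change of angle replaces $W$ by $W+\gamma_KU$ and $f_K$ by $f_K-\gamma_Kf_\theta$. The two changes cancel in the averaged equation for $K$. In the angle equation, $\omega_1=d\gamma/dq$ along the averaged solution. By Lemma 2, $\Theta_+=\Theta_-$. Theorem A(a) thus becomes
$$2\pi\xi\equiv\psi+\frac\pi2+o(1)\pmod{2\pi},\qquad \psi=\theta(q_1)+\frac1\lambda\int_{q_1}^{q_*(\hat J)}\omega(\hat J,q)\,dq .$$

Fix $\delta>0$ and a point of the section $q=q_1$. By Theorem A(b), for small $\lambda$, capture is in the upper well if $\cos\psi>\delta$ and in the lower well if $\cos\psi<-\delta$. By bounded convergence, the points where this rule fails have area $o(1)$. The same is true on $\Sigma$, because the flow preserves area.

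By (8) and the analyticity in Lemma 4,
$$\psi=\theta+\Phi(J)/\lambda+O(\lambda).$$
The set $|\cos\psi|\le\delta$ therefore has area $O(\delta)+o(1)$. Now let $\delta\to0$ and exhaust $(\nu,J_E)$ by finite unions of such intervals. Outside a set of area $o(1)$, the sign of $\cos(\theta+\Phi(J)/\lambda)$ determines the well.

**(3) The exit.** After capture, the averaged motion preserves the area of its oval. This area is $\pi(J-\nu)$ in the upper well and $\pi(J+\nu)$ in the lower well. By Lemma 2, *both ovals have the same energy $h(J,q)$ for all $q>q_*(J)$*. This energy stays below $E$ because $J<J_E$. Neither oval meets the separatrix again, since $S_\pm$ are increasing.

If instead $0<J<\nu$, the orbit never meets a separatrix and continues into the lower well. Its energy $h(J,q)$ also stays below $E$.

In each case the true trajectory reaches $q=L+1$ with $p_x$ bounded away from zero. There $x=(L+1)/\lambda$, while $yp_y$ is bounded. For small $\lambda$, Lemma 1 shows that the trajectory leaves through the channel of its well.

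The symmetry (2) acts on $\Sigma$ by $\theta\mapsto-\theta$. It converts this description of the fates into the stated description of the origins. These trajectories are direct.

**(4) The remaining flux.** We use the flux bound of variational transition state theory [Keck, 1967]. Let $q_m$ attain the minimum in (3). Every trajectory entering from the left passes through $q=-q_m$ with $p_x\ge0$, no later than its first meeting with $\Sigma$. Those with a tangential passage form a null set. For the others, the passage defines an injective area-preserving map into $\{F(\cdot,\cdot\,;q_m)\le E\}$.

The total entering flux is therefore at most $2\pi J_E$. Step (3) already accounts for $2\pi J_E-o(1)$, so all other entering trajectories have flux $o(1)$.

**(5) The areas.** Let $\Lambda(t)$ be the distance from $t$ to $2\pi\mathbb Z$. For fixed $J\in(\nu,J_E)$, the angles with upper origin form a half circle centered at $\Phi/\lambda$. Those with upper fate form a half circle centered at $-\Phi/\lambda$. The matched flux is thus

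$$\int_\nu^{J_E}\Lambda\big(2\Phi(J)/\lambda\big)\,dJ+o(1).\tag{9}$$

By Lemma 4, the zeros of $\Phi'$ are isolated. Between them we take $\Phi$ as the variable of integration and apply the Riemann–Lebesgue lemma. The periodic function $\Lambda$ has mean $\pi/2$, so (9) tends to $B$.

Each half circle has length $\pi$, so the other three combinations of origin and fate in this annulus also tend to $B$. The disk $J<\nu$ contributes the additional $2\pi\nu$. Finally, $B>0$ by Lemma 3. ∎

### 4.3. Consequences

1. **The critical value.** Let $\lambda_c(E)$ be the supremum of those $\lambda\le1$ for which some trajectory entering from an upper channel is not matched. Theorems 1 and 2 give
$$0<\lambda_c(E)<1\qquad(E_u<E\le29).$$
This proves the existence of the transition detected by Katsanikas et al. [2020], including at their energy $E=29$.

2. **Trapping.** The growth of trapping seen just below $\lambda_c$ does not continue to $\lambda=0$: the fraction of entering trajectories that ever recross $x=0$ tends to zero. Heteroclinic lobes may remain, but those that produce recrossing carry vanishing flux. A direct passage takes a time of order $1/\lambda$, so it can resemble trapping when observed over a fixed time.

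3. **Transport between the upper channels.** At $\lambda=0.6$ and $E=28$, Katsanikas & Wiggins [2019] found no transport from one upper channel to the other. Under strong stretching, this route accounts for almost all of the broken matching. The fraction leaving through the lower channel on the entrance side tends to zero.

4. **Correlation of the crossings.** At fixed $J$, the matched proportion is $\Lambda(2\Phi(J)/\lambda)/\pi$, which oscillates between $0$ and $1$ as $\lambda\to0$. This is the type of correlation described by Cary and Skodje. The value $1/2$ appears only after integration over the flux, and it depends on Lemma 4.

5. **Other parameters.** The proof of Theorem 2 needs the particular coefficients in (1) only in Lemma 3. For any $c_1,c_2>0$ and $c_3<0$, the same proof applies with $\nu=c_2/\sqrt{-2c_3}$ at every energy for which $J_E>\nu$.

## 5. Conclusions

We have analyzed both ends of the family of stretched Caldera potentials, with the following results.

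1. Dynamical matching holds for every trajectory entering from an upper channel when the stretching is weak and $E_u<E\le29$. At these energies it breaks down at a critical parameter strictly between $0$ and $1$.

2. Under strong stretching, the origin-fate map is described by the single phase integral (4). At every energy above the upper saddles, the flux from an upper channel divides equally between the two channels on the far side.

3. In this limit matching fails through direct passage to the other upper channel, and recrossing trajectories carry vanishing flux.

The proofs give neither the numerical value of $\lambda_c$ nor a rate of convergence in Theorem 2. In particular, they do not certify the estimate $0.778$, and they do not say how small $\lambda$ must be for the limiting ratios to be accurate.
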